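\documentclass[3p]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newproof{proof}{Proof}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill~$\Box$\doendproof}

\newcommand{\val}{\mathrm{val}}
\newcommand{\setc}{\mathsf{set}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rprod}{\mathop{{\prod}^{*}}}

\begin{document}
\title{Embeddability of algebraic linear orders is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear order is algebraic if it is defined by a finite system of parametric fixed point
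equations or, equivalently, if it is the lexicographic order of a deterministic context-free
language. Isomorphism of these orders is $\Sigma^1_1$-complete. Gelle and Iv\'an showed that it
is decidable for well-orders, where it coincides with mutual embeddability.
We prove that it is decidable, in elementary time, whether an arbitrary algebraic linear order
embeds into another one, even when the points are labelled by letters.
It follows that the Hausdorff rank of a scattered algebraic order is computable.
The result does not extend to prefix grammars: it is undecidable whether a certain fixed regular
order embeds into the scattered order generated by a given prefix grammar.
\end{abstract}

\maketitle

\section{Introduction}

A finite system of fixed point equations with parameters can describe an infinite linear order of
considerable complexity. The orders described in this way from the constant $1$ and the sum
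operation are called \emph{algebraic}, and those which need no parameters are called
\emph{regular}. The algebraic orders are the frontiers of the algebraic trees, and they are also
the lexicographic orders of the deterministic context-free
languages~\cite{Courcelle83,BEmezei,BElinear}. For instance, take the equations
\begin{align*}
R(x)&=x+R(x), & G(x)&=x+G(L(x)+R(x)),\\
L(x)&=L(x)+x, & H(x)&=x+H(L(R(x))),\\
 && K(x,y)&=x+y+K(R(x),L(y)).
\end{align*}
Here $R$ multiplies its argument by $\omega$, and $L$ multiplies it by the reverse order
$\omega^*$. With $\zeta=\omega^*+\omega$ we get
\[G(1)=\sum_n\zeta^n,\qquad H(1)=\sum_n(\omega\times\omega^*)^n,\qquad
K(1,1)=\sum_n\bigl(\omega^n+(\omega^*)^n\bigr).\]
All three orders have Hausdorff rank $\omega$. The first two are not isomorphic, but they are
\emph{equimorphic}: each embeds into the other. The third embeds into both, and neither embeds
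into the third.

The problem of comparing two orders given by equations goes back to
Courcelle~\cite{Courcelle78}. For regular orders, isomorphism is decidable~\cite{Thomas}, even in
polynomial time~\cite{LM}. It is undecidable for context-free orders~\cite{Esik}, and
$\Sigma^1_1$-complete already for algebraic ones~\cite{KLL}. Bloom and \'Esik proved that the
algebraic ordinals are those below $\omega^{\omega^\omega}$~\cite{BEordinals} and that scattered
algebraic orders have rank below $\omega^\omega$~\cite{BElinear}. \'Esik and Iv\'an extended
both bounds to all context-free languages~\cite{EI}.

The work closest to ours is that of Gelle and Iv\'an~\cite{GI}. They compute the Cantor normal
form of a well-order given by a prefix grammar, and deduce that algebraic ordinals can be
compared effectively. They ask whether their proof can be carried over to scattered orders, and
they leave the running time open. Later they showed that the order type of a scattered
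context-free language of rank at most one is computable~\cite{GIrank1}, while isomorphism is
undecidable for prefix grammars of rank two~\cite{GIrank2}.

For ordinals, $\alpha\leq\beta$ means that $\alpha$ embeds into $\beta$. For general countable
orders it is embeddability, rather than isomorphism, that retains a structure theory like that
of the ordinals. It is a well-quasi-order by Laver's theorem~\cite{Laver}, and
Montalb\'an~\cite{Montalban06} classified the scattered orders up to equimorphism by finite
objects with ordinal labels. These results do not give a way to compare two orders from their
equations, and we know of no earlier algorithm for that.

In this paper we prove that embeddability is decidable for \emph{all} algebraic linear orders,
and more generally for all algebraic words, that is, algebraic orders labelled by a finite
alphabet (Theorem~\ref{thm-main}). Thus the comparison of algebraic ordinals in~\cite{GI} extends
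to a class whose isomorphism problem is not even arithmetical. The algorithm takes elementary
time, so isomorphism of algebraic ordinals is elementary as well. We also show that there is no
such extension for prefix grammars, not even for scattered ones (Theorem~\ref{thm-prefix}).

The proof has two parts. First we replace a system, up to equimorphism, by a finite list of
finite graphs with counters. A counter can be set to an arbitrary natural number and can be
decremented. Embeddability then becomes a game on a pair of such graphs. In the second part we
remove the numbers from this game. A player who sets a counter can make it much larger than all
the counters set before, so only the order in which the counters were set matters.

We use two tools from elsewhere. Signed trees are due to
Montalb\'an~\cite{Montalban05,Montalban06}, building on~\cite{Laver}. Our games are a variant of
the countdown games of Ko{\l}odziejski and Klin~\cite{KK}, who prove that model checking is
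decidable for the corresponding logic. Their counters form a single hierarchy, in which using a
counter resets the lower ones. Here the two players have independent counters, so we give a
direct solution.

\section{Notation}

\subsection*{Linear orders, words}

All linear orders are countable; see~\cite{Rosenstein} for background. The order types of the
natural numbers, the negative integers, the integers and the rationals are $\omega$, $\omega^*$,
$\zeta$ and $\eta$. The product $\alpha\times\beta$ is the sum of copies of $\alpha$ indexed by
$\beta$. An order is \emph{scattered} if $\eta$ does not embed into it.

A \emph{word} is a countable linear order whose positions are labelled by letters of a finite
alphabet, taken up to isomorphism. Linear orders are the words over a one-letter alphabet. The
empty word is $\varepsilon$, and the ordered sum of words is written as a product. For a
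sequence of words we put
\[\prod_n u_n=u_0u_1u_2\cdots\qquad\text{and}\qquad\rprod_n u_n=\cdots u_2u_1u_0.\]
We write $u\preceq v$ if there is an \emph{embedding} of $u$ into $v$, that is, a strictly
increasing map preserving labels. We write $u\equiv v$ if $u\preceq v$ and $v\preceq u$.

A \emph{substitution} $\sigma$ assigns words to some letters and fixes the others. The word
$\sigma(u)$ results from $u$ by replacing each position labelled $x$ by a copy of $\sigma(x)$.
Finite and infinite products are monotone with respect to $\preceq$. Also, if $u\preceq v$ and
$\sigma(x)\preceq\tau(x)$ for each $x$, then $\sigma(u)\preceq\tau(v)$.

For a nonempty set $A$ of letters, $\eta_A$ is the word of order type $\eta$ over $A$ in which
each letter of $A$ occurs densely. By Cantor's argument, $u\preceq\eta_A$ holds if and only if
all the letters of $u$ belong to $A$. Each nonempty open interval of $\eta_A$ contains a copy of
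$\eta_A$.

\subsection*{Algebraic words}

A \emph{system} over the alphabet $\Sigma$ has finitely many function symbols, among them a
start symbol $S$ of arity $0$, and one equation
\[F(x_1,\ldots,x_k)=t_F\]
for each symbol $F$. The term $t_F$ is built from $\varepsilon$, letters of $\Sigma$ and the
variables $x_1,\ldots,x_k$, using binary product and \emph{calls} $G(s_1,\ldots,s_m)$ of
function symbols. The variables $x_i$ are the \emph{parameters} of $F$.

The \emph{tree} $T(t)$ of a term $t$ is obtained by expanding calls forever. Here a call
$G(s_1,\ldots,s_m)$ is expanded to a node labelled $G$ whose only child is
$t_G[x_1/s_1,\ldots,x_m/s_m]$. The \emph{value} $\val(t)$ is the frontier of $T(t)$: the product
of the labels of its leaves from left to right. It is a word in which variables count as
letters. We write $T_F$ and $\val(F)$ for the tree and the value of $F(x_1,\ldots,x_k)$. Then
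$\val(F)=\val(t_F)$, and
\begin{equation}\label{eq-call}
T(G(s_1,\ldots,s_m))=T_G[x_i/T(s_i)],\qquad
\val(G(s_1,\ldots,s_m))=\val(G)[x_i/\val(s_i)].
\end{equation}
The system \emph{defines} the word $\val(S)$, and such words are called \emph{algebraic}.
Unary nodes do not affect frontiers, so this agrees with the usual definition by least
solutions~\cite{BEmezei,BElinear}. In intermediate systems we also allow constants $\eta_A$ with
$\emptyset\neq A\subseteq\Sigma$. A leaf with this label contributes the word $\eta_A$ to the
frontier.

One can compute whether a letter or a variable occurs in $\val(t)$ never, once, or more than
once. Indeed, the numbers of occurrences in the words $\val(F)$ form the least solution, over
$\mathbb N\cup\{\infty\}$, of the polynomial equations given by~\eqref{eq-call}. Truncation at
$2$ is compatible with sums, products and suprema, so the truncated solution is found by a
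finite iteration starting from zero.

If $T(t)$ is built from~\eqref{eq-call} by recursion on $t$, then each occurrence of a subterm
$s$ in $t$ gives rise to some number of subtrees $T(s)$. We call their roots the \emph{copies} of
the occurrence. Their number is the number of occurrences of $z$ in $\val(t')$, where $t'$ is $t$
with that occurrence replaced by a fresh variable $z$.

The \emph{call graph} has an edge from $F$ to $G$ if $G$ occurs in $t_F$. Its strongly connected
components are the \emph{components} of the system. A component is \emph{recursive} if it
contains a cycle.

\section{Systems of fixed point equations}

In this section we prove that embeddability of algebraic words is decidable. Emptiness of
$\val(S)$ is decidable, and the problem is trivial when one of the two words is empty. So we
assume that the systems define nonempty words.

A system is \emph{pruned} if every symbol is reachable from $S$ in the call graph, and every
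parameter of a symbol $F$ occurs in $\val(F)$. To \emph{prune} a system, we delete the
parameters that violate this condition, together with the corresponding arguments of all calls,
and then delete the unreachable symbols. By~\eqref{eq-call}, a deleted parameter can occur in
$t_F$ only inside deleted arguments. So the result is a system, and it has the same tree $T_S$.
In a pruned system, each occurrence of a subterm in $t_F$ has at least one copy in $T(t_F)$.

A recursive component $\cC$ of a pruned system is \emph{linear} if for each $F\in\cC$ the term
$t_F$ contains exactly one call of a symbol of $\cC$, and this call has exactly one copy in
$T(t_F)$. Otherwise $\cC$ is \emph{branching}. We can decide which case holds. A system, possibly
with constants $\eta_A$, is in \emph{normal form} if
\begin{itemize}
\item it is pruned;
\item every subterm of every right-hand side has a nonempty value;
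\item every recursive component is linear.
\end{itemize}
The last condition is the counterpart of the linearity of recursion in ordinal
grammars~\cite{BEordinals,GI}.

\begin{lemma}\label{lem-normal}
From a system defining a nonempty word one can compute a system in normal form that defines an
equimorphic word.
\end{lemma}
\begin{proof}
We apply three transformations.

\emph{Step 1: recording letters.} For each symbol $F$ of arity $k$ and each tuple
$\bar A=(A_1,\ldots,A_k)$ of subsets of $\Sigma$, introduce a symbol $F_{\bar A}$. The
\emph{content} of a subterm $s$ of $t_F$ under $\bar A$ consists of the letters of $\Sigma$ in
$\val(s)$ and the members of those $A_i$ for which $x_i$ occurs in $\val(s)$. The right-hand
side for $F_{\bar A}$ is $t_F$, with the symbol of each call indexed by the tuple of contents of
its arguments. The content of $F_{\bar A}$ is that of its right-hand side.

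This changes only the labels of the unary nodes of $T_S$. By induction on the expansion of $S$,
the arguments of each call of $F_{\bar A}$ have values with the letter sets $A_1,\ldots,A_k$.
So whenever a subterm or a symbol is instantiated at a node of $T_S$, its content is exactly the
set of letters below that node.

\emph{Step 2: removing empty words.} Replace each maximal subterm of empty content by
$\varepsilon$, drop the factors $\varepsilon$ from products, and prune. The word $\val(S)$ does
not change. A parameter with $A_i=\emptyset$ no longer occurs in its equation, so pruning removes
all the arguments $\varepsilon$. The symbols of empty content have become unreachable. Hence each
remaining subterm has nonempty content, and therefore a nonempty value.

\emph{Step 3: removing branching components.} Let $\cC$ be a branching component, and call a
node labelled by a symbol of $\cC$ a \emph{$\cC$-node}. As the system is pruned, each $T_F$ with
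$F\in\cC$ has nodes with every label from $\cC$, at arbitrarily large depths. In particular, all
the symbols of $\cC$ have the same content $A\neq\emptyset$. We claim that the frontier below
each $\cC$-node of $T_S$ is equimorphic to $\eta_A$.

For some $F\in\cC$, the tree $T(t_F)$ has two different nodes $p$ and $q$ which are copies of
calls in $t_F$ to symbols of $\cC$. Suppose that $q$ lies below $p$, and let $p$ be a copy of
$G(s_1,\ldots,s_m)$. Then $q$ belongs to a tree $T(s_i)$ substituted at some leaf of $T_G$. The
tree $T_G$ has a $\cC$-node deeper than this leaf, and that node is incomparable with $q$. So in
any case $T_F$ has two incomparable $\cC$-nodes.

It follows that below each $\cC$-node of $T_S$ there are two incomparable $\cC$-nodes, and hence
also three pairwise incomparable ones. Keep the frontier below the middle one, and repeat the
construction below the other two. We obtain a family of disjoint intervals, ordered in type
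$\eta$, each containing every letter of $A$. Choosing one suitable position in each interval
gives a copy of $\eta_A$. The converse embedding exists since only letters of $A$ occur. This
proves the claim.

Now replace the right-hand side of every symbol of every branching component by the
corresponding constant $\eta_A$, and prune again. In $T_S$ this replaces the subtrees below the
topmost nodes with such labels. By the claim, the new frontier is equimorphic to the old one.
Values of terms stay nonempty, and the number of occurrences of a variable in a value does not
increase. A recursive component of the new system lies in a linear component of the old one. So
each of its right-hand sides has at most one call into the component, with at most one copy. The
new system is pruned and the component is recursive, so both numbers are exactly one.
\end{proof}

\subsection{Signed trees}

The \emph{signed trees} are defined inductively. Each letter, variable and constant $\eta_A$ is
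a signed tree, called a \emph{leaf}. If $\cF$ is a nonempty countable set of signed trees, then
$+\cF$ and $-\cF$ are signed trees. A countable set of signed trees is a \emph{forest}.

Each signed tree $t$ denotes a nonempty word $[t]$. A leaf denotes itself. Given $\cF$, choose a
sequence $f_0,f_1,\ldots$ of its members in which each member occurs infinitely often, and put
\[[+\cF]=\prod_n[f_n],\qquad[-\cF]=\rprod_n[f_n].\]
Up to equimorphism, the choice of the sequence does not matter. Every nonempty final segment of
$[+\cF]$ contains a copy of $[+\cF]$, and every nonempty initial segment of $[-\cF]$ contains a
copy of $[-\cF]$. For forests we define
\[\cF\sqsubseteq\cG\quad\Longleftrightarrow\quad
\text{for each $f\in\cF$ there is a $g\in\cG$ with $[f]\preceq[g]$.}\]
The next three lemmas are standard for unlabelled scattered
orders~\cite{Laver,Montalban05,Montalban06}. We include proofs because we allow labels and dense
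leaves.

\begin{lemma}\label{lem-indec}
If $t$ is a signed tree and $[t]\preceq u_1\cdots u_k$, then $[t]\preceq u_i$ for some $i$.
\end{lemma}
\begin{proof}
This is clear for a letter or a variable. For $\eta_A$, the preimage of some $u_i$ contains a
nonempty open interval. For $+\cF$, the preimage of the last factor that the embedding meets is
a nonempty final segment. For $-\cF$, use the first such factor.
\end{proof}

\begin{lemma}\label{lem-trees}
Let $t$ and $s\cG$ be signed trees, where $s\in\{+,-\}$. Then $[t]\preceq[s\cG]$ if and only if
either $\{t\}\sqsubseteq\cG$, or $t=s\cF$ for some $\cF\sqsubseteq\cG$.
\end{lemma}
\begin{proof}
By symmetry, let $s=+$. Both conditions are sufficient, since each $[g]$ with $g\in\cG$ is a
factor of $[+\cG]$ infinitely often.

Conversely, fix an embedding. An initial segment of $[t]$ that has a last position is mapped
into finitely many factors of $[+\cG]$. If $t$ is a leaf or has the sign $-$, then such a segment
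contains a copy of $[t]$, and Lemma~\ref{lem-indec} gives $\{t\}\sqsubseteq\cG$. If $t=+\cF$,
then each $[f]$ with $f\in\cF$ lies in such a segment, and the same lemma gives
$\cF\sqsubseteq\cG$.
\end{proof}

\begin{lemma}\label{lem-products}
Let $t_1,\ldots,t_k,r_1,\ldots,r_\ell$ and $r$ be signed trees.
\begin{enumerate}
\item $[t_1]\cdots[t_k]\preceq[r_1]\cdots[r_\ell]$ if and only if the list $t_1,\ldots,t_k$ can
be cut into $\ell$ consecutive, possibly empty blocks such that, for each $j$, the product of the
$j$th block embeds into $[r_j]$.
\item If $k\geq2$, then $[t_1]\cdots[t_k]\preceq[r]$ if and only if one of the following holds:
\begin{itemize}
\item $r=\eta_A$ and $\{t_1,\ldots,t_k\}\sqsubseteq\{r\}$;
\item $r=+\cG$, $\{t_1,\ldots,t_{k-1}\}\sqsubseteq\cG$ and $\{t_k\}\sqsubseteq\{r\}$;
\item $r=-\cG$, $\{t_2,\ldots,t_k\}\sqsubseteq\cG$ and $\{t_1\}\sqsubseteq\{r\}$.
\end{itemize}
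\end{enumerate}
\end{lemma}
\begin{proof}
In the first statement, sufficiency is clear. Conversely, an embedding cuts each $[t_i]$ into
the parts mapped to $[r_1],\ldots,[r_\ell]$. By Lemma~\ref{lem-indec}, the part mapped to some
$[r_{j(i)}]$ contains a copy of $[t_i]$. The function $j$ is nondecreasing, and its fibres are
the required blocks.

The second statement is clear when $r$ is a leaf. Let $r=+\cG$. An embedding maps
$[t_1]\cdots[t_{k-1}]$ into finitely many factors of $[r]$, since $[t_k]$ is nonempty. So the
condition is necessary by Lemma~\ref{lem-indec}. If it holds, embed $[t_1],\ldots,[t_{k-1}]$ into
distinct factors from left to right, and embed $[t_k]$ into the remaining final segment. The
case $r=-\cG$ is symmetric.
\end{proof}

Let $\cX=(\cX_x)$ be a family of nonempty forests indexed by some variables. The forest
$\cF[\cX]$ is obtained from $\cF$ by replacing each of these variables $x$, at any depth, by all
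the members of $\cX_x$. Formally, $\cF[\cX]=\bigcup_{f\in\cF}f[\cX]$, where
\[x[\cX]=\cX_x,\qquad c[\cX]=\{c\}\ \text{ for any other leaf $c$},\qquad
(s\cG)[\cX]=\{s(\cG[\cX])\}.\]
Induction on signed trees and Lemma~\ref{lem-trees} show that
\begin{equation}\label{eq-monotone}
\cX_x\sqsubseteq\cY_x\text{ for all $x$}\quad\Longrightarrow\quad\cF[\cX]\sqsubseteq\cF[\cY].
\end{equation}

\subsection{Operations on descriptions}

The signed trees we need are usually infinite. We represent them by finite graphs.

A \emph{countdown graph} is a finite directed multigraph with a finite set of \emph{counters}.
Each edge carries either no instruction or one instruction $\setc(c)$ or $\dec(c)$, where $c$ is
a counter. A \emph{configuration} $(v,\nu)$ consists of a vertex $v$ and a valuation $\nu$ of the
counters in $\mathbb N$. A \emph{step} follows an edge and executes its instruction:
\begin{itemize}
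\item $\setc(c)$ gives $c$ an arbitrary value in $\mathbb N$;
\item $\dec(c)$ decreases $c$ by one, and is possible only if $c$ is positive.
\end{itemize}
The other counters keep their values. The graph is \emph{terminating} if it has no infinite
sequence of steps.

A \emph{presentation} is a terminating countdown graph with three kinds of vertices:
\begin{itemize}
\item a \emph{leaf vertex} is labelled by a leaf and has no outgoing edge;
\item a \emph{sign vertex} is labelled $+$ or $-$ and has exactly one outgoing edge, which
carries no instruction;
\item a \emph{silent vertex} has no label, and at least one of its outgoing edges is not a
decrement.
\end{itemize}
By well-founded recursion, each configuration $\alpha$ has a nonempty forest $\cF(\alpha)$. At a
leaf vertex labelled $c$ it is $\{c\}$. At a vertex with sign $s$ it is $\{s\cF(\alpha')\}$, where
$\alpha'$ is the next configuration. At a silent vertex it is the union of the forests of all the
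configurations reachable in one step.

A \emph{presentation of the signed tree $t$} is a presentation with a distinguished leaf or sign
vertex $r$, its \emph{root}, such that $\cF(r,\nu)=\{t\}$ for \emph{every} valuation $\nu$. A
\emph{description} of a word $u$ is a finite list of presentations of signed trees
$t_1,\ldots,t_k$ with
\[u\equiv[t_1]\cdots[t_k].\]
The \emph{forest of the description} is $\{t_1,\ldots,t_k\}$. The empty list describes
$\varepsilon$.

We will combine presentations by \emph{redirecting} a variable $x$ to a nonempty set of vertices.
This means that each leaf vertex labelled $x$ becomes silent and gets edges without instructions
to these vertices. Suppose that for each redirected variable $x$, the new silent vertices have
the forest $\cX_x$ whenever they are reached inside the original presentation from its
configuration $\alpha$. Then well-founded induction shows that the forest of $\alpha$ changes
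from $\cF(\alpha)$ to $\cF(\alpha)[\cX]$.

\begin{lemma}\label{lem-operations}
The following constructions are effective.
\begin{enumerate}
\item From descriptions of $u$ and $v$ one obtains a description of $uv$.
\item Let $\sigma$ map variables to nonempty words. From a description of $u$ with forest $\cF$
and descriptions of the words $\sigma(x)$ with forests $\cX_x$, one obtains a description of
$\sigma(u)$ with forest $\cF[\cX]$.
\item If the variable $z$ does not occur in $uv$, then from a description of $uzv$ one obtains
descriptions of $u$ and of $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first statement, concatenate the lists.

For the second, we have $\sigma([s\cG])\equiv[s(\cG[\cX])]$ by induction on signed trees. Indeed,
replace each factor $\sigma([g])$ on the left by an equimorphic one, using the description of
$\sigma(g)$ if $g$ is a substituted variable and the induction hypothesis if $g$ has a sign. The
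result is an infinite product of words $[f]$ with $f\in\cG[\cX]$, in which each such $f$ occurs
infinitely often. So in the description of $u$ we replace each item which is a substituted
variable $x$ by the description of $\sigma(x)$. In every other item, we redirect each such $x$ to
the roots of a copy of the description of $\sigma(x)$.

For the third, $z$ occurs exactly once in any word equimorphic to $uzv$. A variable that occurs
in $[s\cG]$ occurs there infinitely often. So one item of the description is $z$, and no other
item contains $z$. The embeddings in both directions map $z$ to $z$. Hence the items before it
describe $u$ and the items after it describe $v$.
\end{proof}

\subsection{The words of recursive symbols}

As we will see, a linear component iterates one substitution. We first show that, after passing
to a power of the substitution, the iterates increase.

\begin{lemma}\label{lem-increasing}
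Let $X$ be a set of $k$ variables and let $\sigma$ map $X$ to words over $\Sigma\cup X$. Put
$p=k!$ and $\tau=\sigma^p$. Then $\tau^n(x)\preceq\tau^{n+1}(x)$ for all $x\in X$ and $n\geq1$.
\end{lemma}
\begin{proof}
Draw an edge from $x$ to $y$ if $y$ occurs in $\sigma(x)$. Let $d(x)=0$ if $x$ lies on a cycle.
Otherwise, let $d(x)$ be the largest number of vertices on a path from $x$ that avoids all
vertices lying on cycles. Then $d(x)\leq k\leq p$. We prove by induction on $d(x)$ that
\[\sigma^m(x)\preceq\sigma^{m+p}(x)\qquad\text{for all }m\geq d(x).\]
If $x$ lies on a cycle, then it lies on one whose length divides $p$. So $x\preceq\sigma^p(x)$,
and we apply $\sigma^m$ to both sides. Otherwise each variable $y$ in $\sigma(x)$ has
$d(y)<d(x)$, so $\sigma^{m-1}(y)\preceq\sigma^{m-1+p}(y)$. Substituting these words into
$\sigma(x)$ proves the inequality. The lemma is the case $m=np$.
\end{proof}

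\begin{lemma}\label{lem-iteration}
Let $u$ be a word over $\Sigma\cup X$ and let $\sigma$ map $X$ to nonempty words over
$\Sigma\cup X$. From descriptions of $u$ and of the words $\sigma(x)$ one can compute
descriptions of $\prod_n\sigma^n(u)$ and $\rprod_n\sigma^n(u)$.
\end{lemma}
\begin{proof}
By symmetry we treat only the first product, and we may assume $u\neq\varepsilon$. Take $p$ and
$\tau$ from Lemma~\ref{lem-increasing}, and let $w=u\,\sigma(u)\cdots\sigma^{p-1}(u)$. Then
\[\prod_{n\geq0}\sigma^n(u)=w\cdot\prod_{n\geq1}\tau^n(w).\]
Lemma~\ref{lem-operations} gives descriptions of $w$ and of each $\tau(x)$. Let $\cW$ and $\cT_x$
be their forests, and define
\[\cT^1_x=\cT_x,\qquad\cT^{n+1}_x=\cT_x[\cT^n],\qquad\cW_n=\cW[\cT^n].\]
By the same lemma, $\cT^n_x$ and $\cW_n$ are the forests of descriptions of $\tau^n(x)$ and
$\tau^n(w)$. Lemmas~\ref{lem-increasing} and~\ref{lem-indec} give
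$\cT^n_x\sqsubseteq\cT^{n+1}_x$, and then~\eqref{eq-monotone} gives
$\cW_n\sqsubseteq\cW_{n+1}$. Consequently,
\begin{equation}\label{eq-limit}
\prod_{n\geq1}\tau^n(w)\equiv\Bigl[+\bigcup_{n\geq1}\cW_n\Bigr].
\end{equation}
Indeed, the left side is equimorphic to an $\omega$-product of words $[f]$ with $f$ in the
union, so it embeds into the right side. Conversely, each such $[f]$ embeds into all but finitely
many of the factors $\tau^n(w)$.

It remains to present a signed tree whose word is equimorphic to~\eqref{eq-limit}. Take a fresh
counter $c$ and a silent vertex $v_x$ for each $x\in X$. Add the following parts.
\begin{itemize}
\item For each $x$, an \emph{exit copy} of the description of $\tau(x)$. There are edges without
instructions from $v_x$ to its roots.
\item For each $x$, a \emph{loop copy} of the description of $\tau(x)$, in which each variable
$y$ is redirected to $v_y$. There are edges with $\dec(c)$ from $v_x$ to its roots.
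\item A copy of the description of $w$, in which each variable $y$ is redirected to $v_y$.
\item A root with the sign $+$. Its successor is a silent vertex, with edges carrying $\setc(c)$
to the roots of the copy for $w$.
\end{itemize}
In any sequence of steps, $c$ is set at most once, so it is decremented finitely often. Each stay
in one of the copies is finite, and a step from $v_x$ either decrements $c$ or enters an exit
copy for good. Hence the graph is terminating.

By induction on $n$, the forest of $(v_x,\nu)$ depends only on $n=\nu(c)$, and equals $\cX^n_x$,
where
\[\cX^0_x=\cT_x,\qquad\cX^{n+1}_x=\cT_x\cup\cT_x[\cX^n].\]
Using~\eqref{eq-monotone} and $\cT_x\sqsubseteq\cT^{m}_x$ for all $m\geq1$, another induction
gives $\cX^n_x\sqsubseteq\cT^{n+1}_x\sqsubseteq\cX^n_x$. For every valuation, the root yields the
signed tree $+\bigcup_{n\geq0}\cW[\cX^n]$. By~\eqref{eq-monotone} and Lemma~\ref{lem-trees}, its
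word is equimorphic to~\eqref{eq-limit}.
\end{proof}

\begin{theorem}\label{thm-description}
From a system one can compute a description of the word it defines.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem-normal}, assume that the system is in normal form. We compute a description of
each $\val(F)$, treating a component after all the other components reachable from it. A leaf
has a one-vertex presentation. So if the component of $F$ is not recursive, then
Lemma~\ref{lem-operations} and~\eqref{eq-call} give a description of $\val(t_F)$.

Now let $F$ belong to a linear component. The call graph of the component is a cycle
$F=F_0,F_1,\ldots,F_m=F$. The term $t_{F_i}$ arises from a term $C_i$ by replacing a fresh
variable $z$ by a call $F_{i+1}(s_{i,1},s_{i,2},\ldots)$. The terms $C_i$ and $s_{i,j}$ contain
only symbols that have already been treated, and $z$ labels exactly one leaf of $T(C_i)$. Write
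\[\val(C_i)=u_i\,z\,v_i,\qquad\sigma_i(x_j)=\val(s_{i,j}).\]
Let $\rho_i=\sigma_0\circ\cdots\circ\sigma_{i-1}$, with $\rho_0$ the identity, and put
\[u=\rho_0(u_0)\cdots\rho_{m-1}(u_{m-1}),\qquad
v=\rho_{m-1}(v_{m-1})\cdots\rho_0(v_0),\qquad\sigma=\rho_m.\]
All the substituted words are nonempty. So Lemma~\ref{lem-operations} gives descriptions of $u$,
$v$ and the words $\sigma(x_j)$.

Going once around the cycle, we obtain an equation of trees
\[T_F=C\bigl[z/T_F[x_j/U_j]\bigr].\]
Here $C$ has the frontier $uzv$, its unique leaf $z$ has positive depth, and $U_j$ has the
frontier $\sigma(x_j)$. After $n$ applications of this equation, the remaining instance of $T_F$
has depth at least $n$. Thus every leaf of $T_F$ lies outside this instance for some $n$, and
\[\val(F)=\Bigl(\prod_n\sigma^n(u)\Bigr)\Bigl(\rprod_n\sigma^n(v)\Bigr).\]
Lemma~\ref{lem-iteration} now gives a description of $\val(F)$.
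\end{proof}

\subsection{Comparing two descriptions}

A \emph{countdown game} is a countdown graph with an initial vertex, whose vertices and counters
are divided between two players, Spoiler and Duplicator. An instruction on a counter may occur
only on edges leaving a vertex of the owner of that counter. A play starts at the initial vertex
with all counters zero. The owner of the current vertex chooses a step, including the new value
in the case of $\setc(c)$. A player who cannot move loses.

We use the theorem of B\"uchi and Landweber~\cite{BL} in the following form. Consider a game on
a finite graph in which a player who cannot move loses, and the winner of an infinite play is a
given function of the set of edges used infinitely often. Then one of the players has a winning
strategy with finite memory, and one can compute which player it is, in elementary time. (The
usual statement speaks of vertices. It gives this one by subdividing the edges and adding loops
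at the dead ends.)

\begin{theorem}\label{thm-game}
The winner of a terminating countdown game is computable in elementary time.
\end{theorem}
\begin{proof}
We define a finite game that remembers only the order in which the counters were last set, in the
manner of a latest appearance record~\cite{GH}. Its positions are the pairs $(v,\lambda)$, where
$v$ is a vertex and $\lambda$ is a list of distinct counters. The position belongs to the owner
of $v$, and the list is initially empty. The moves follow the edges:
\begin{itemize}
\item an edge without an instruction leaves $\lambda$ unchanged;
\item $\setc(c)$ removes $c$ from $\lambda$, if present, and appends it at the end;
\item $\dec(c)$ is allowed if $c$ occurs in $\lambda$, and leaves $\lambda$ unchanged.
\end{itemize}
A player who cannot move loses. In an infinite play, call a counter \emph{drained} if it is
decremented infinitely often but set only finitely often. From some point on, all the drained
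counters occur in the list in a fixed relative order. The owner of the first of them loses. If
no counter is drained, we declare that Spoiler loses.

The winner of an infinite play depends only on the set of moves of the finite game that are used
infinitely often. So we can compute a player $P$ who has a finite-memory winning strategy. We
show that $P$ also wins the countdown game.

Call a pair consisting of a position and a memory value a \emph{state}, and let $K$ be the
number of states. In the countdown game, $P$ follows the finite-memory strategy. Whenever it
prescribes $\setc(c)$, the player chooses the value
\[K(M+1),\qquad\text{where $M$ is the current sum of all the other counters.}\]
A positive counter has been set before, so each step of the opponent is a legal move of the
finite game. As the strategy is winning, it always prescribes a move when it is the turn of $P$.
So $P$ can fail to follow it only if it prescribes $\dec(c)$ while $c$ is zero.

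Suppose this happens. Then $c$ occurs in the list, so $P$ has set it. Consider the period since
the last such step, at which $c$ received a value $K(M+1)$. During this period the strategy has
prescribed $\dec(c)$ at $K(M+1)+1$ moments, counting the present one.

Call a decrement in this period \emph{old} if its counter stands before $c$ in the list at that
time. Such a counter has not been set since the period began. Hence there are at most $M$ old
decrements, and they cut the period into at most $M+1$ parts. One part contains $K+1$ of the
moments above, and at two of them the state is the same.

The moves between these two moments form a cycle of states that follows the strategy. The cycle
contains $\dec(c)$, but it contains neither $\setc(c)$ nor an old decrement. Repeating it forever
gives a play of the finite game that follows the strategy, and in which $c$ is the first drained
counter. Since $c$ belongs to $P$, this play is lost by $P$, a contradiction.

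So $P$ can always move. The graph is terminating, hence the opponent eventually cannot. The
finite game has exponential size, which gives the time bound.
\end{proof}

\begin{proposition}\label{prop-forests}
Given two presentations and vertices $v_0$ and $w_0$ in them, it is decidable in elementary time
whether $\cF(v_0,\mathbf 0)\sqsubseteq\cF(w_0,\mathbf 0)$, where $\mathbf 0$ is the zero
valuation.
\end{proposition}
\begin{proof}
Make the two sets of counters disjoint. Give those of the first presentation to Spoiler, and
those of the second to Duplicator. We define a countdown game on the pairs $(v,w)$ of vertices,
starting at $(v_0,w_0)$. The successor of a sign vertex $v$ is denoted by $v'$.
\begin{enumerate}
\item If $v$ is silent, Spoiler follows an edge from $v$ in the first presentation, with its
instruction.
\item If $v$ is not silent and $w$ is silent, Duplicator follows an edge from $w$ in the second
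presentation, with its instruction.
\item If $v$ is not silent and $w$ is a sign vertex, Duplicator moves to $(v,w')$. If $v$ has
the same sign as $w$, she may move to $(v',w')$ instead.
\item If $v$ is a sign vertex and $w$ is a leaf vertex, it is Duplicator's turn. She moves to
$(v',w)$ if $w$ is labelled by some $\eta_A$, and has no move otherwise.
\item If both are leaf vertices, there is no move. It is Spoiler's turn if the label of $v$
embeds into the label of $w$, and Duplicator's turn otherwise.
\end{enumerate}
Each step is a step in at least one of the presentations, so the game is terminating. Its
configurations are pairs $(\alpha,\beta)$ of configurations. We show by well-founded induction
that Duplicator wins from $(\alpha,\beta)$ if and only if $\cF(\alpha)\sqsubseteq\cF(\beta)$.

In Case 1, a union of forests is below $\cF(\beta)$ if and only if each of them is. In Case 2,
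$\cF(\alpha)$ is a singleton, so it is below a union of forests if and only if it is below one
of them. Case 3 is Lemma~\ref{lem-trees}. In Case 4, the infinite word $[s\cF]$ does not embed
into a single letter, and it embeds into $\eta_A$ if and only if each $[f]$ with $f\in\cF$ does.
Case 5 holds by definition. Now apply Theorem~\ref{thm-game}.
\end{proof}

Putting the two parts together, we obtain the main result.

\begin{theorem}\label{thm-main}
Given two systems defining the algebraic words $u$ and $v$, it is decidable in elementary time
whether $u\preceq v$. Hence equimorphism of algebraic words is decidable in elementary time as
well.
\end{theorem}
\begin{proof}
Compute descriptions of $u$ and $v$ by Theorem~\ref{thm-description}. Lemma~\ref{lem-products}
reduces $u\preceq v$ to finitely many questions $\{t\}\sqsubseteq\{r\}$ and
$\{t\}\sqsubseteq\cG$. Here $t$ and $r$ are signed trees of the two descriptions, and in the
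second kind of question $r=s\cG$. The forests $\{t\}$ and $\{r\}$ belong to the roots, and $\cG$
belongs to the successor of the root for $r$. So Proposition~\ref{prop-forests} answers all the
questions.

For the time bound, let $n$ be the size of the input. The normal form has $2^{O(n^2)}$ symbols,
with arities at most $n$ and right-hand sides of at most $n$ nodes. The powers taken in
Lemma~\ref{lem-iteration} are at most $n!$. So the descriptions are built by $2^{O(n^2)}$
operations, each being a construction from Lemma~\ref{lem-operations} or the final construction
of Lemma~\ref{lem-iteration}. Each operation takes time polynomial in the total size of the
graphs built so far. Hence the descriptions have at most triply exponential size. The remaining
steps are elementary in this size.
\end{proof}

A deterministic pushdown automaton can be effectively translated into a system that defines the
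lexicographic order of its language~\cite{Courcelle83,BElinear}. Also, equimorphic ordinals are
equal. This gives the first corollary.

\begin{corollary}\label{cor-dcfl}
Embeddability and equimorphism are decidable for the lexicographic orders of languages given by
deterministic pushdown automata. Isomorphism of algebraic ordinals given by systems of equations
is decidable in elementary time.
\end{corollary}

For the second corollary we use the following version of the Hausdorff rank~\cite{EI}. The class
$H_0$ consists of the finite orders. For $\alpha>0$, the class $H_\alpha$ consists of the finite
sums of $\zeta$-indexed sums of orders from $\bigcup_{\beta<\alpha}H_\beta$. These classes are
closed under suborders. The \emph{rank} of a scattered order is the least $\alpha$ such that it
belongs to $H_\alpha$.

\begin{corollary}\label{cor-rank}
From a system defining a scattered linear order one can compute the Cantor normal form of its
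rank.
\end{corollary}
\begin{proof}
Assume the order is nonempty, and compute a description with signed trees $t_1,\ldots,t_k$. None
of them contains a leaf $\eta_A$. Let $h(t)=0$ for a leaf, and
$h(s\cF)=\sup\{h(f)+1:f\in\cF\}$.

We show by induction that $[t]$ has rank $h(t)$. The upper bound is immediate. For the lower
bound, suppose $[s\cF]\in H_\beta$. Then $\beta>0$, and by Lemma~\ref{lem-indec} the order
$[s\cF]$ embeds into a $\zeta$-indexed sum of orders of rank below $\beta$. Each $[f]$ with
$f\in\cF$ has a copy between two positions of $[s\cF]$. So it embeds into finitely many summands,
and hence into one. Thus $h(f)<\beta$ for all $f\in\cF$, and $h(s\cF)\leq\beta$.

The required rank is therefore $\max_ih(t_i)$, and it is below $\omega^\omega$
by~\cite{BElinear}. Change every sign in the presentation of $t_i$ to $+$. By induction on signed
trees, the result describes the ordinal $\omega^{h(t_i)}$. The equations
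$P_0(x)=x+P_0(x)$ and $P_{j+1}(x)=x+P_{j+1}(P_j(x))$ define multiplication by
$\omega^{\omega^j}$. Composing them gives a system for $\omega^\gamma$ from the Cantor normal
form of any $\gamma<\omega^\omega$. We enumerate these $\gamma$ and compare descriptions, as in
the proof of Theorem~\ref{thm-main}, until we find $\gamma=h(t_i)$.
\end{proof}

\section{Prefix grammars}

In this section languages consist of finite words over $\{0,1\}$, and are ordered
lexicographically with $0<1$. A context-free grammar is a \emph{prefix grammar} if the language
of each nonterminal is prefix-free. The algorithm of~\cite{GI} applies to every prefix grammar
with a well-ordered language, whether or not the language is deterministic. We show that for
scattered orders the restriction to deterministic languages in Corollary~\ref{cor-dcfl} is
needed. The idea of obtaining undecidability by overlaying deterministic languages in one
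lexicographic order comes from Carayol and \'Esik~\cite{CE}; see also~\cite{Esik}.

\begin{theorem}\label{thm-prefix}
Given a prefix grammar with a scattered language, it is undecidable whether the regular order
$\zeta\times\omega^*$ embeds into this language. Equimorphism of the languages of two such
grammars is also undecidable.
\end{theorem}
\begin{proof}
Consider functions $g:\mathbb N\to\mathbb N$ given by a modulus $p$ and positive rationals
$a_0,\ldots,a_{p-1}$, where $g(n)=a_in$ for $n\equiv i\pmod p$. Conway~\cite{Conway} proved that
it is undecidable, given such a $g$ and a number $n_0>1$, whether some iterate of $g$ maps $n_0$
to $1$. Note that $ia_i=g(i)$ and $pa_i=g(i+p)-g(i)$ are integers.

Write $\langle n\rangle=1^n0$, and take the following grammar with start symbol $S$, where
$0\leq i<p$:
\begin{align*}
S&\to KR0R\mid K'R1W, & R&\to0R\mid1, & W&\to1W\mid0,\\
K&\to1KD\mid0D, & D&\to D_i0, & D_i&\to1^pD_i1^{pa_i}\mid1^i01^{ia_i},\\
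K'&\to J\langle1\rangle, & J&\to1JE0\mid0\langle n_0\rangle, & E&\to1E1\mid0.
\end{align*}
The languages of $R$ and $W$ have the order types $\omega^*$ and $\omega$. The languages $L(K)$
and $L(K')$ consist, respectively, of the words
\[\langle k\rangle\,\langle m_0\rangle\langle g(m_0)\rangle\cdots
\langle m_k\rangle\langle g(m_k)\rangle\qquad\text{and}\qquad
\langle k\rangle\,\langle n_0\rangle\,\langle m_1\rangle\langle m_1\rangle\cdots
\langle m_k\rangle\langle m_k\rangle\,\langle1\rangle,\]
with $k$ and the $m_j$ ranging over $\mathbb N$. They intersect if and only if $g^{k+1}(n_0)=1$
for some $k\geq0$. Both are contained in $\bigcup_k\langle k\rangle(1^*0)^{2k+2}$, which is
prefix-free and well-ordered. The language $L(S)$ is contained in the product of this language
with the prefix-free languages $L(R)$ and $0L(R)\cup1L(W)$, so it is prefix-free. The languages
of the other nonterminals are prefix-free by inspection.

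The order $Q$ of $L(S)$ is a well-ordered sum with one summand for each $u\in L(K)\cup L(K')$,
formed by the words with prefix $u$. This summand has the type
\[\omega^*\times\omega^*\ \text{ if }u\in L(K)\setminus L(K'),\qquad
\omega\times\omega^*\ \text{ if }u\in L(K')\setminus L(K),\qquad
\zeta\times\omega^*\ \text{ if }u\in L(K)\cap L(K').\]
In particular, $Q$ is scattered.

Let $P=\zeta\times\omega^*$. If $P$ embeds into a well-ordered sum, then it embeds into one
summand: the first summand met receives a nonempty initial segment of $P$, and this segment
contains a copy of $P$. Now $P$ does not embed into $\omega^*\times\omega^*$, which has no
infinite ascending sequence. Nor does it embed into $\omega\times\omega^*$, in which no infinite
descending sequence has a lower bound. So $P\preceq Q$ if and only if
$L(K)\cap L(K')\neq\emptyset$, which proves the first statement.

For the second, the scattered orders $Q\times\omega$ and $(P+Q)\times\omega$ are generated by
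prefix grammars, with the new start rules $S_1\to WS$ and $S_2\to W0R0R\mid W0R1W\mid W1S$. If
$P\preceq Q$, then these orders are equimorphic. If they are equimorphic, then
$P\preceq Q\times\omega$, and so $P\preceq Q$ by the observation above.
\end{proof}

\section{Conclusion}

Embeddability is decidable for all algebraic linear orders and algebraic words, and it is
undecidable for scattered orders given by prefix grammars. This settles the embeddability form
of the question in~\cite{GI} about scattered orders, for both kinds of presentation used there.
Descriptions determine a word only up to equimorphism, so our method does not decide isomorphism
of scattered algebraic orders.

We have not tried to optimize the elementary bound, and we do not know the exact complexity. We
also do not know whether Theorem~\ref{thm-main} holds for higher-order recursion schemes. Their
frontiers can have rank $\omega^\omega$ and more, so a proof along the present lines would seem
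to need counters that range over larger ordinals.

\end{document}
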